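\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\norm}[1]{\|#1\|}

\title{Strategy-proof allocation and the number of assigned agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a strategy-proof mechanism be replaced by one that assigns at least as many agents at every preference profile, and more at some? We show that the answer turns on whether agents outnumber seats. If they do not, every individually rational and strategy-proof mechanism, deterministic or random, that differs from deferred acceptance, top trading cycles or serial dictatorship loses participation to it at some profile: nobody is more likely to be assigned, and somebody is less likely. If there is even one surplus agent, and two objects have a few seats each, serial dictatorship is outdone by a deterministic, Pareto efficient and strategy-proof mechanism. This mechanism never assigns fewer agents and, for suitable capacities, sometimes assigns almost twice as many. The factor two is best possible.
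\end{abstract}

\section{Introduction}

When agents may remain unassigned, a market is often judged by how many of them it serves. The standard strategy-proof mechanisms can leave seats empty that a different allocation would fill. A designer may therefore look for a safe replacement: a strategy-proof mechanism that never assigns fewer agents than the one in use and sometimes assigns more.

\citet{zhang} proves that the participation probabilities of all the individual agents pin down an individually rational and strategy-proof mechanism. He then turns to their sum, and rules out a safe replacement under a side condition: whenever the number of assigned agents does not rise, nobody may lose his place. This condition forbids giving one agent's seat to another, which a designer who counts assignments would accept. We remove the condition and find that the answer has two parts.

\begin{itemize}
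\item Suppose there are at least as many seats as agents. Take deferred acceptance (DA) or top trading cycles (TTC) with any priorities, serial dictatorship (SD), or the Boston mechanism. Any \emph{other} individually rational and strategy-proof mechanism, deterministic or random, has a profile at which no agent's probability of being assigned is higher and some agent's is lower (Theorem~\ref{thm1} and Corollary~\ref{cor1}). So no safe replacement exists, however agents are weighted. One number per profile, the number of assigned agents, identifies each of these mechanisms.

\item Suppose there are more agents than seats, and two objects have at least four and two seats. Then SD has a safe replacement that is deterministic, Pareto efficient and strategy-proof (Theorem~\ref{thm2}). DA and TTC also have safe replacements whenever all objects rank the same seven agents last, in the same order. The gain grows with the capacities, and in two-object markets it approaches a doubling of the number of assigned agents (Corollary~\ref{cor3}).
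\end{itemize}

Both parts come from one chain of deviations. Suppose the new mechanism takes a seat from one agent and gives it to an agent who would otherwise be unassigned. The loser may list nothing worse than that seat. The gainer may also list an object with an empty seat, which he would have filled under the old mechanism. Strategy-proofness preserves both the loss and the gain, so the count falls unless the new mechanism makes up for it elsewhere. But making up for it creates a new loser and a new gainer, who can deviate in the same way. Theorem~\ref{thm1} shows that this chain can stop only at a profile where every seat is filled and somebody is still waiting. Theorem~\ref{thm2} builds chains that stop there.

Our results have limits. Theorem~\ref{thm2} is an existence result: its mechanism is tailored to special profiles and does not respect priorities. It does not cover oversubscribed markets in which every object has one seat. We also do not settle the better-known question of whether random serial dictatorship admits a strategy-proof Pareto improvement when agents and houses are equal in number.

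Section~\ref{sec:model} sets out the model, Section~\ref{sec:main} proves the two theorems, and Section~\ref{sec:app} applies them. Section~\ref{sec:conc} concludes. The Appendix proves a combinatorial lemma.

\paragraph{Related literature.}
Strategy-proof Pareto improvements are ruled out for DA by \citet{apr}, and for wider classes of mechanisms by \citet{erdil}, \citet{am} and \citet{zhang}. The device of letting an improved agent list an object for which nobody else competes comes from this literature; see also \citet{kk}. A Pareto improvement cannot lower anybody's participation. So, when seats suffice, Corollary~\ref{cor1} strengthens these results for the mechanisms it covers.

The closest work is \citet{ad}, who compare deterministic mechanisms by the criterion we use. They report impossibility results for DA, SD and the Boston mechanism, using a condition on how these mechanisms respond when an agent extends his list. They also report one for TTC, when seats suffice and the competing mechanism satisfies a population monotonicity condition. We have not compared their hypotheses with ours in detail. Theorem~\ref{thm1} allows random competitors, needs no population monotonicity, and has a stronger conclusion than a comparison of totals. Theorem~\ref{thm2} shows that an impossibility result for SD or DA cannot hold in every market without some further restriction.

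\citet{bm} and \citet{kmrz} study the worst-case ratio between the number of assigned agents and its maximum. We compare mechanisms profile by profile instead. Our sequential mechanisms are close to the pick-an-object mechanisms of \citet{bh}, in which each agent also receives the last object he names. Finally, \citet{bzh} and \citet{cp} show that surplus agents allow strategy-proof Pareto improvements of random serial dictatorship, and the latter need only one. Their constructions improve a lottery while keeping the number of assigned agents fixed. Ours starts from a deterministic, Pareto efficient mechanism and raises that number.

\section{Model}\label{sec:model}

There is a set $I$ of $n$ agents and a finite set $O$ of objects. Object $o$ has $q_o\ge1$ seats, and $Q=\sum_o q_o$. Each agent demands one seat and has the outside option $\emptyset$. A preference $R_i$ is an ordered list of distinct objects, best first, possibly empty. Listed objects are \emph{acceptable} and are preferred to $\emptyset$. Unlisted objects are worse than $\emptyset$. Every list is allowed. A profile is $R=(R_i)_{i\in I}$.

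A \emph{deterministic allocation} is a map $\mu:I\to O\cup\{\emptyset\}$ that respects capacities. It is \emph{individually rational} (IR) if nobody receives an unacceptable object. It is \emph{non-wasteful} if it is IR and nobody prefers an object with an empty seat to his assignment. It is \emph{Pareto efficient} if no other allocation makes somebody better off and nobody worse off.

\subsection{Random allocation}

An \emph{allocation} is a nonnegative matrix $p=(p_{i,o})$ with $\sum_{o\in O}p_{i,o}\le1$ for every $i$ and $\sum_i p_{i,o}\le q_o$ for every $o$. Deterministic allocations are special cases. For $U\subseteq O$ write $p_i[U]=\sum_{o\in U}p_{i,o}$. The allocation is IR if $p_{i,o}=0$ whenever $o$ is unacceptable to $i$.

We follow the terminology of \citet{zhang}. Agent $i$'s \emph{participation size} is $\norm{p_i}=p_i[O]$, and the \emph{size} of $p$ is $\norm{p}=\sum_i\norm{p_i}$. We say that $p$ \emph{strictly size dominates} $p'$ if $\norm{p_i}\ge\norm{p'_i}$ for all $i$, with strict inequality for some $i$.

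\subsection{Mechanism}

Fix $I$, $O$ and the capacities. A \emph{mechanism} $\psi$ chooses an allocation for every profile. It is deterministic, IR, non-wasteful or Pareto efficient if all its allocations are. We consider only IR mechanisms. Such a mechanism is \emph{strategy-proof} if
\[
\psi_i(R)[U]\ge\psi_i(R'_i,R_{-i})[U]
\]
for all $R$, $i$ and $R'_i$, and for the set $U$ of objects in any initial segment of $R_i$. It is \emph{truncation-invariant} if equality holds whenever $R'_i$ is that initial segment. Strategy-proofness implies truncation-invariance, by applying the inequality in both directions. Under truncation-invariance, two lists with a common initial segment give the agent the same probability of receiving an object in that segment.

\begin{definition}[\citealp{erdil}]
A mechanism $\psi'$ is of \textbf{greater size} than $\psi$ if $\norm{\psi'(R)}\ge\norm{\psi(R)}$ for every $R$, with strict inequality for some $R$.
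\end{definition}

Our first theorem concerns mechanisms that read lists from the top. A \emph{procedure} questions the agents one at a time. When asked, an agent names the first object on his list that he has not yet named. If there is none, he answers $\emptyset$ and is not asked again. A \emph{history} is a sequence of questions and answers. Whether the procedure stops, and whom it asks next, depend only on the history. The complete history at $R$ is the \emph{run} at $R$.

\begin{definition}
A deterministic mechanism is \textbf{sequential} if there is a procedure such that, at every profile, every agent is asked at least once and his assignment is his last answer.
\end{definition}

\begin{remark}\label{rmk:seq}
SD asks each agent in turn until he names an object with an empty seat or answers $\emptyset$. DA \citep{gs} and the Boston mechanism ask each agent at the start and after each rejection. TTC \citep{as} asks each agent at the start, and again whenever he is still in the market and the object he last named is exhausted. So all four are sequential. They are also non-wasteful. Throughout, priorities are strict and every agent is eligible for every object.
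\end{remark}

An object is \emph{refused} in a history if some agent names it and later gives another answer in that history.

\begin{lemma}\label{lem:run}
Let $\psi$ be sequential and non-wasteful, and let $\mu=\psi(R)$.
\begin{enumerate}
\item If $\mu(i)\ne\emptyset$, deleting the objects after $\mu(i)$ from $R_i$ does not change the run.
\item Let $U$ be the part of $R_i$ that $i$ prefers to $\mu(i)$, and let $h$ be the history just before his last question. If $i$ reports any list that begins with $U$, the run begins with $h$, he is asked next, and he receives no object in $U$.
\item An object with an empty seat in $\mu$ is not refused in the run at $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case the deleted objects are never named. In the second, $i$'s answers in $h$ are exactly the objects of $U$, and his assignment is a later answer. For the third, an agent who names an object and is asked again prefers that object to his assignment.
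\end{proof}

Our second theorem concerns mechanisms in which some agents choose last.

\begin{definition}
An ordered set $J$ of agents is a \textbf{serial tail} of a deterministic mechanism if the assignments of the agents outside $J$ do not depend on the reports of $J$, and the members of $J$, in order, take their best acceptable objects among the remaining seats.
\end{definition}

\begin{remark}\label{rmk:tail}
Every final segment of the order of SD is a serial tail. If all objects rank the members of $J$ last, in the same order, then $J$ is a serial tail of both DA and TTC. In DA, a member of $J$ never displaces an agent outside $J$ or an earlier member of $J$. In TTC, no object points to a member of $J$ while an agent outside $J$ remains, and afterwards all objects point to the first remaining member.
\end{remark}

\section{Main results}\label{sec:main}

We first show that any departure from a sequential mechanism has one of two consequences.

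\begin{theorem}\label{thm1}
Let $\psi$ be sequential and non-wasteful, and let $\psi'\neq\psi$ be IR and truncation-invariant. Then there is a profile $R$ at which at least one of the following holds:
\begin{enumerate}
\item[(i)] $\psi(R)$ strictly size dominates $\psi'(R)$;
\item[(ii)] $\psi(R)$ fills every seat, and some agent who is unassigned in $\psi(R)$ has positive participation size in $\psi'(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that neither (i) nor (ii) holds at any profile.

We order the runs of $\psi$ as follows. After any history, rank the possible answers to the next question: $\emptyset$ is lowest, objects refused in that history come next, and the other objects are highest. Break ties by a fixed order of $O$. Two distinct runs first differ in the answer to the same question after the same history. Call the run with the higher answer the higher run. This is a lexicographic order, so it is a linear order on the finite set of runs.

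Let $\mathcal D$ be the nonempty set of profiles at which $\psi'$ and $\psi$ differ. Call $R\in\mathcal D$ \emph{maximal} if no profile in $\mathcal D$ has a higher run. For a maximal $R$ write $\mu=\psi(R)$ and $p=\psi'(R)$.

\medskip\noindent
\textbf{Step one:} \emph{At every maximal profile, $\mu(i)=\emptyset$ implies $\norm{p_i}=0$.}

Suppose $\mu(i)=\emptyset$ and $\norm{p_i}>0$. Since (ii) fails, some object $z$ has an empty seat in $\mu$. By non-wastefulness, $z$ is not on $i$'s list. Let $i$ append $z$. The run is unchanged until his answer $\emptyset$, which becomes $z$, so the new run is higher. By Lemma~\ref{lem:run}, $\psi$ still gives him no object from his old list. By IR and truncation-invariance, $\psi'$ gives him one with probability $\norm{p_i}>0$. So the new profile is in $\mathcal D$, contradicting maximality.

\medskip\noindent
\textbf{Step two:} \emph{At every maximal profile, each agent with $\mu(i)\ne\emptyset$ receives under $p$, with probability one, an object at least as good as $\mu(i)$.}

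Otherwise, let such an agent delete the objects after $\mu(i)$. The run and $\mu$ are unchanged. By IR and truncation-invariance, his participation size under $\psi'$ is now less than one. So the new profile is in $\mathcal D$, and it is maximal. By Step one, $\psi'$ assigns there only agents who are assigned in $\mu$. Hence (i) holds at the new profile, a contradiction.

\medskip\noindent
\textbf{Step three:} \emph{At a maximal profile, some agent who gains under $p$ gives as his last answer an object that has already been refused.}

Fix a maximal $R$, and let $K$ be the nonempty set of agents whose lotteries under $p$ differ from their assignments in $\mu$. By the first two steps, each $j\in K$ is assigned in $\mu$, and under $p$ he receives either $\mu(j)$ or a better object. For $o\in O$ define
\[
\operatorname{in}(o)=\sum_{j\in K:\,\mu(j)\ne o}p_{j,o},
\qquad
\operatorname{out}(o)=\sum_{j\in K:\,\mu(j)=o}(1-p_{j,o}).
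\]
If $\operatorname{in}(o)>0$, somebody prefers $o$ to his assignment, so $o$ is full in $\mu$. Feasibility of $p$ therefore gives $\operatorname{in}(o)\le\operatorname{out}(o)$ for every $o$. Summed over $o$, both sides equal $\sum_{j\in K}(1-p_{j,\mu(j)})$. So $\operatorname{in}(o)=\operatorname{out}(o)$ for every $o$.

Let $i$ be the member of $K$ whose last answer comes latest in the run. Let $o=\mu(i)$, and let $h$ be the history just before his last question. Since $\operatorname{in}(o)=\operatorname{out}(o)>0$, some other $j\in K$ prefers $o$ to $\mu(j)$. This agent names $o$ and later names $\mu(j)$, both within $h$. So $o$ is refused in $h$.

\medskip\noindent
\textbf{Step four:} \emph{A contradiction.}

Let $U$ be the part of $R_i$ that $i$ prefers to $o$. Then $p_i[U]>0$. Let $R^-$ be the profile in which $i$ lists only $U$. By Lemma~\ref{lem:run}, the run at $R^-$ begins with $h$, and $\psi$ leaves $i$ unassigned. By truncation-invariance, $\psi'$ assigns him with positive probability. Since (ii) fails at $R^-$, some object $z$ has an empty seat in $\psi(R^-)$. Non-wastefulness gives $z\notin U$, and by Lemma~\ref{lem:run} $z$ is not refused in $h$.

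Let $R^+$ be the profile in which $i$ lists $U$ followed by $z$. After $h$ he now answers $z$, which is not refused, in place of $o$, which is refused. So the run at $R^+$ is higher than the run at $R$. At $R^+$ he receives an object in $U$ with probability zero under $\psi$, and with probability $p_i[U]>0$ under $\psi'$. Thus $R^+\in\mathcal D$, contradicting maximality.
\end{proof}

The proof places no restriction on how $\psi'$ changes the assignments of other agents when one agent changes his list. Nor does it need a longer list to raise the size of $\psi$. The order on runs takes the place of both assumptions.

When $n\le Q$, an allocation that fills every seat assigns every agent, so (ii) is impossible.

\begin{corollary}\label{cor1}
Suppose $n\le Q$. Let $\psi$ be sequential and non-wasteful, and let $\psi'$ be IR and strategy-proof, or merely IR and truncation-invariant.
\begin{enumerate}
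\item If $\psi'\ne\psi$, then $\psi(R)$ strictly size dominates $\psi'(R)$ for some $R$.
\item If $\norm{\psi'(R)}\ge\norm{\psi(R)}$ for every $R$, then $\psi'=\psi$.
\end{enumerate}
\end{corollary}

Our second theorem shows that alternative (ii) can be exploited as soon as it is available.

\begin{theorem}\label{thm2}
Let $r\ge1$. Suppose $n>Q$, and there are distinct objects $a,b$ with $q_a\ge r+3$ and $q_b\ge r+1$. Let $\psi$ be deterministic, non-wasteful and strategy-proof, with a serial tail of $2r+5$ agents. Then there is a deterministic, non-wasteful and strategy-proof mechanism $\psi'$ such that
\[
\norm{\psi'(R)}\ge\norm{\psi(R)}\ \text{ for every }R,
\qquad
\norm{\psi'(R)}=\norm{\psi(R)}+r\ \text{ for some }R.
\]
If $\psi$ is Pareto efficient, so is $\psi'$.
\end{theorem}

We need some notation for the chains described in the Introduction. Name the members of the tail, in order,
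\[
g_0,\ g_1,\ \ldots,\ g_{r+1},\ c,\ w_1,\ \ldots,\ w_r,\ d,\ e.
\]
Call $H=\{g_0,\dots,g_{r+1}\}$ the \emph{holders} and $W=\{w_1,\dots,w_r\}$ the \emph{applicants}. An agent's \emph{type} is his list restricted to $\{a,b\}$. It is one of $a$, $ab$, $b$, $ba$, or the empty type. Types $a$ and $ab$ are \emph{$a$-first}, and types $b$ and $ba$ are \emph{$b$-first}.

A \emph{state} is a pair $(L,A)$ with $L\subseteq H$ and $A\subseteq W$. It prescribes type $a$ for holders in $L$ and type $ab$ for the other holders. It prescribes type $ab$ for applicants in $A$ and type $a$ for the other applicants. The \emph{origin} is the state in which $L$ and $A$ are empty. A \emph{move} goes from one state to another by adding one agent, the \emph{mover}, to $L$ or to $A$. Thus a holder moves by dropping $b$, and an applicant moves by appending $b$.

A \emph{path} is a sequence of moves that starts at the origin, alternates between holders and applicants, and ends with a move of $g_0$ into a state with $A=W$. That last state is \emph{terminal}.

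\begin{lemma}\label{lem:paths}
There are $2r$ paths, with first movers $g_1,\dots,g_r,w_1,\dots,w_r$, no two of which share a state other than the origin.
\end{lemma}

The proof is in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix paths as in Lemma~\ref{lem:paths}. Agents outside the tail always receive under $\psi'$ what they receive under $\psi$. Call their reports \emph{critical} if they leave to the tail exactly $r+3$ seats of $a$, exactly $r+1$ seats of $b$, and no other seat. When their reports are not critical, let $\psi'$ agree with $\psi$.

Critical reports exist. There are $n-(2r+5)\ge Q-(2r+4)$ agents outside the tail. Choose one for each seat that has to be taken and let him list only that object, and let the rest list nothing. If the tail lists nothing, non-wastefulness gives each chosen agent his object. These assignments do not depend on the reports of the tail.

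From now on fix critical reports. Only the types of the tail matter. A tail member's \emph{menu} under $\psi$ is the set of objects with a seat left at his turn. It does not depend on his own report, and $\psi$ gives him his best acceptable object in it, if there is one. We define $\psi'$ in the same way from modified menus. Each menu stays exactly as it is under $\psi$, without being recomputed, unless one of the following rules applies.

\begin{description}
\item[Rule 1.] Suppose $c$ is $a$-first, $d$ accepts $b$, and $e$ has type $a$. Take a move on one of the paths, with mover $i$, and suppose the other members of $H\cup W$ have the types that they have at both ends of this move. Then $i$'s menu is $\{b\}$ if he is a holder, and $\{a,b\}$ if he is an applicant.

\item[Rule 2.] Suppose the types of $H\cup W$ form the terminal state of one of the paths.
\begin{enumerate}
\item[(a)] If $d$ accepts $b$, then $e$'s menu is $\{a,b\}$ when $c$ is $a$-first, and $\{b\}$ when $c$ is $b$-first.
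\item[(b)] If $d$ accepts $b$ and $e$ has type $ab$, then $c$'s menu is empty.
\item[(c)] If $c$'s type is not empty and $e$ is $b$-first, then $d$'s menu is empty.
\end{enumerate}
\end{description}

\noindent
\textbf{Step one: incentives.}
No condition for changing an agent's menu refers to his own report, and the rules never give one agent two different menus. So every tail member receives his best acceptable choice from a menu that he cannot affect. The other agents are treated as under $\psi$. Hence $\psi'$ is IR and strategy-proof, provided it is feasible.

\medskip\noindent
\textbf{Step two: where assignments change.}
Consider Rule 1. All members of $H\cup\{c\}$ other than the mover are $a$-first. If the mover is a holder, his menu under $\psi$ is $\{a,b\}$. If he is an applicant, it is $\{b\}$, because $H\cup\{c\}$ takes all $r+3$ seats of $a$. In both cases the rule changes his assignment exactly when he is $a$-first, that is, exactly when the types of $H\cup W$ form one of the two ends of the move.

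Consider Rule 2. Suppose the state is terminal, $c$'s type is not empty, and $d$ accepts $b$. If $c$ is $a$-first, $\psi$ gives $a$ to $H\cup\{c\}$ and $b$ to $W\cup\{d\}$. If $c$ is $b$-first, it gives $a$ to $H\cup\{w_1\}$ and $b$ to $c,w_2,\dots,w_r,d$. In both cases $d$'s menu under $\psi$ is $\{b\}$, all seats are filled, and $e$ is unassigned. If instead $c$'s type is empty, only (b) can apply, and it changes nothing. If $d$ does not accept $b$, only (c) can apply, and it changes nothing either.

So $\psi'$ can differ from $\psi$ only in the three cases treated next.

\medskip\noindent
\textbf{Step three: feasibility and size.}

\emph{Case 1: the state is the origin, $c$ is $a$-first, $d$ accepts $b$, and $e$ has type $a$.}
Under $\psi$, the members of $H\cup\{c\}$ receive $a$, agent $d$ receives $b$, and $r$ seats of $b$ are empty. Under $\psi'$, exactly the $2r$ first movers have different assignments. The holders $g_1,\dots,g_r$ move to the empty seats of $b$, and $w_1,\dots,w_r$ take their seats of $a$. This is feasible and raises the size by $r$.

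\emph{Case 2: the state is an intermediate state of a path, with the same conditions on $c,d,e$.}
By Lemma~\ref{lem:paths}, this state is an end of exactly two moves, one by a holder and one by an applicant. If the holder's move enters the state and the applicant's move leaves it, both agents have type $a$. The holder becomes unassigned, and the applicant, who was unassigned, takes his seat. If the applicant's move enters and the holder's move leaves, both have type $ab$. They exchange the holder's seat of $a$ and the applicant's seat of $b$. Either way, the number of filled seats of each object is unchanged.

\emph{Case 3: the state is terminal, $c$'s type is not empty, and $d$ accepts $b$.}
The changes are as follows.
\begin{center}
\begin{tabular}{llcl}
\hline
Type of $c$ & Type of $e$ & $e$ receives & Becomes unassigned\\
\hline
$a$-first & $a$ & $a$ & $g_0$, by Rule 1\\
$a$-first & $ab$ & $a$ & $c$, by Rule 2(b)\\
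$b$-first & $ab$ & $b$ & $c$, by Rule 2(b)\\
not empty & $b$-first & $b$ & $d$, by Rule 2(c)\\
\hline
\end{tabular}
\end{center}
In the first row $g_0$ has type $a$, because he has just moved. In each row $e$ takes the seat of the agent who becomes unassigned. For the remaining types of $c$ and $e$, nothing changes. So the allocation is feasible and still fills every seat.

\medskip\noindent
\textbf{Step four: efficiency.}
In all three cases, $a$ is full under $\psi'$ and every tail member who receives it is $a$-first. Object $b$ is full in Cases 1 and 3. In Case 2, every unassigned tail member has type $a$. So the tail cannot achieve a Pareto improvement with the seats left to it.

Now let $R^0$ be the profile with the same reports outside the tail, at which the tail lists nothing. The agents outside the tail have the same assignments at $R^0$, and $b$ has an empty seat there. So none of them prefers $b$ to his assignment. Since only $b$ can have an empty seat in the three cases, $\psi'$ is non-wasteful. If $\psi$ is Pareto efficient, a Pareto improvement of the allocation chosen by $\psi'$ cannot change the assignment of an agent outside the tail: its restriction to those agents would be a Pareto improvement of $\psi(R^0)$. So it would have to use only the seats left to the tail, which we have excluded.
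\end{proof}

\begin{example}
Let $r=1$, with seven agents, four seats of $a$ and two of $b$. At the origin, suppose $c$ and $e$ list only $a$, and $d$ lists only $b$. SD assigns five agents. The new mechanism assigns six, by moving $g_1$ to $b$ and giving $a$ to $w_1$.

The two paths have movers $(g_1,w_1,g_0)$ and $(w_1,g_0)$. Follow the first. If $g_1$ drops $b$, he is left unassigned and $w_1$ keeps $a$. If $w_1$ then appends $b$, agent $g_1$ gets $a$ back, and $g_0$ moves to $b$ to make room for $w_1$. If $g_0$ then drops $b$, agent $w_1$ goes to $b$, and $g_0$'s seat goes to $e$. Every seat is now filled under both mechanisms, and Rule 2 handles the deviations of $e$.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Markets with enough seats}

Suppose $n\le Q$. By Remark~\ref{rmk:seq}, Corollary~\ref{cor1} applies to SD and to DA, TTC and the Boston mechanism with any priorities. Its first statement covers more objectives than the head count. A designer may give different positive weights to assigning different agents, and these weights may depend on the profile. Every other IR and strategy-proof mechanism still has a strictly lower weighted total at some profile.

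Or a designer may want, for every $k$ and at every profile, at least as many agents in expectation to receive one of their first $k$ listed objects. For $k=|O|$ this is a requirement on size. So the only IR and strategy-proof mechanism that meets it is the one already in use.

\subsection{Oversubscribed markets}

Corollary~\ref{cor1} and Theorem~\ref{thm2} with $r=1$ give an exact threshold.

\begin{corollary}\label{cor2}
Suppose one object has at least four seats and another has at least two. An IR and strategy-proof mechanism of greater size than SD exists if and only if $n>Q$. When it exists, it can be chosen deterministic and Pareto efficient. The same threshold holds for DA and for TTC if all objects rank the same seven agents last, in the same order.
\end{corollary}

The gain can be as large as feasibility allows.

\begin{corollary}\label{cor3}
For every $\varepsilon>0$ there is a market in which a deterministic, Pareto efficient and strategy-proof mechanism is of greater size than SD and, at some profile, assigns more than $2-\varepsilon$ times as many agents. No IR mechanism ever assigns more than twice as many agents as SD.
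\end{corollary}

\begin{proof}
Take two objects with $q_a=r+3$ and $q_b=r+1$, and $2r+5$ agents. In Case 1 of the proof of Theorem~\ref{thm2} the sizes are $r+4$ and $2r+4$, and their ratio tends to two.

For the upper bound, let $\mu$ be non-wasteful and $p$ be IR. The agents assigned in $\mu$ contribute at most $\norm{\mu}$ to $\norm{p}$. The other agents accept only objects that are full in $\mu$, so they also contribute at most $\norm{\mu}$.
\end{proof}

Theorem~\ref{thm2} also applies to lotteries. Consider DA with a single uniform tie-breaking lottery, in an oversubscribed market with capacities as in Corollary~\ref{cor2}. Suppose at least seven students are in the lowest priority class at every school. With positive probability, seven such students draw the last seven numbers and so form a serial tail. Use $\psi'$ in place of DA on these draws. The resulting mechanism is strategy-proof in every draw, never assigns fewer students in any draw, and is of greater size in expectation.

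\subsection{Size improvement without lost places}

\citet{zhang} says that $\psi'$ \emph{size improves} $\psi$ if it is of greater size and, at each profile where the two sizes are equal, every agent has the same participation size under both. His Proposition 2 rules this out for IR and truncation-invariant mechanisms when $\psi$ satisfies a weak efficiency condition, which non-wastefulness implies.

Theorem~\ref{thm2} shows that the second requirement in this definition cannot be dropped, even when both mechanisms are deterministic, Pareto efficient and strategy-proof. Theorem~\ref{thm1} shows exactly where it is needed for a sequential and non-wasteful $\psi$. If $\psi'$ is of greater size, (i) never holds, so (ii) holds at some profile. Hence it is enough to impose the requirement at profiles where $\psi$ fills every seat and leaves somebody unassigned. Zhang's proposition remains more general in allowing random $\psi$ and weak preferences.

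\section{Conclusion}\label{sec:conc}

With enough seats, the standard deterministic mechanisms are determined by how many agents they assign, and every strategy-proof alternative loses participation somewhere. With one surplus agent this can fail, because a seat can then change hands at no cost to the count. Strategy-proofness links the profiles at which this happens to distant profiles with many empty seats, and through these links a mechanism can fill the empty seats.

The threshold remains open for markets with unit capacities, and for DA and TTC with priorities that have no common tail. It would also be useful to know how large a share of profiles can gain at once.

\appendix
\section{Proof of Lemma~\ref{lem:paths}}\label{app}

Read the indices of $g_1,\dots,g_{r+1}$ cyclically modulo $r+1$, and those of $w_1,\dots,w_r$ cyclically modulo $r$. The holder $g_0$ is not on the cycle. For $i=1,\dots,r$, define two paths by their movers:
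\begin{align*}
P_i&:\quad g_i,\ w_{i+1},\ g_{i+1},\ w_{i+2},\ \ldots,\ g_{i+r-1},\ w_{i+r},\ g_0;\\
P'_i&:\quad w_i,\ g_i,\ w_{i+1},\ g_{i+1},\ \ldots,\ g_{i+r-2},\ w_{i+r-1},\ g_0.
\end{align*}
For $r=1$ these are $(g_1,w_1,g_0)$ and $(w_1,g_0)$. Each path alternates, contains every applicant once, repeats no holder, and ends with $g_0$.

Take a state $(L,A)$, other than the origin, on $P_i$ or $P'_i$. We first show that it determines $i$. If $L\setminus\{g_0\}$ is nonempty, it is a cyclic interval that starts at $g_i$ and has at most $r$ members. The cycle has $r+1$ members, so the interval determines its start. If $L\setminus\{g_0\}$ is empty, then either $r=1$, or $L$ is empty and $A=\{w_i\}$. Again $i$ is determined.

It remains to compare $P_i$ with $P'_i$. On $P_i$ we always have $|L|\ge|A|$, and on $P'_i$ we always have $|L|\le|A|$. So a common state other than the origin has $|L|=|A|=\ell$ for some $1\le\ell\le r$. If $\ell<r$, then $A$ is a proper cyclic interval, which starts at $w_{i+1}$ on $P_i$ and at $w_i$ on $P'_i$. These starts differ, since $r\ge2$. If $\ell=r$, then $L$ contains $g_0$ on $P'_i$ but not on $P_i$. So the two paths share only the origin. \qed

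\end{document}
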